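# Random Code Trees for Secure Joint Communication and Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günlü, Bloch, Schaefer, and Yener determined the secrecy-distortion region of a physically-degraded state-dependent broadcast channel whose transmitter uses output feedback to estimate the states while hiding part of its message. This work gives a short, self-contained proof of that characterization. Each channel input is read from a table of independent random symbols, indexed by the message and the past outputs of the legitimate receiver. Strong secrecy then follows from Jensen's inequality and one moment bound, with no key extraction, one-time pad, or block-Markov chaining. The general inner bound and the regions for reversely-degraded channels and for a single secure message follow as consequences. The auxiliary random variable in the characterization turns out to be unnecessary, and the cardinality bound originally stated for it is corrected.

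## I. Introduction

In joint communication and sensing (JCAS), one waveform carries data and probes the environment, so a sensed target may also overhear the data. Günlü, Bloch, Schaefer, and Yener [1], [2] modeled this conflict by adding an eavesdropper to the JCAS channel of [3]. Their main result [1, Theorem 1] is the exact trade-off between a public rate, a strongly secret rate, and two state-estimation distortions for physically-degraded channels with perfect output feedback.

The achievability proofs that we know for results of this kind follow the plan of Ahlswede and Cai [4], who found the secrecy capacity of degraded wiretap channels with feedback. A wiretap code is used in every block, and a key is extracted from the feedback to protect part of the next block; see also [5], [6]. In [1], [2], and the extension [7], this plan requires several random binnings, a comparison between a source-coding protocol and a channel-coding protocol, the removal of a public index, and an analysis of the leakage across blocks. Recent accounts retain the block-by-block use of keys [8], [9]. The closest to ours in spirit is [9], where part of the extracted key randomizes the choice of codeword.

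We show that no key has to be extracted. Let the past outputs of the legitimate receiver steer the transmitter through a random tree of input symbols. The receiver knows which branches were taken, so it faces an ordinary random code. The eavesdropper must sum over all branches, and this sum conceals the secret message. The proof uses one block and one random code, and its secrecy analysis rests on a single inequality, (14) below.

The ingredients are classical. Random code trees are used for reliability in, e.g., [10]. Grouping paths by where they first diverge is standard for tree codes [11]. Letting an unprotected message act as randomization goes back to [12]. The Jensen step and the fractional-moment bound come from channel resolvability [13], [14]. Our contribution is to apply that method to the tree of feedback sequences, which we have not seen done before. The converse is essentially that of [1, Proposition 4], adapted to two messages, and is included for completeness.

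## II. Problem Definition

We use the model of [1]. Alphabets are finite, logarithms are natural, rates are nonnegative, and $[a]^+=\max\{a,0\}$.

The states $(S_{1,i},S_{2,i})$ are i.i.d. with law $P_{S_1S_2}$, and the channel $P_{Y_1Y_2|S_1S_2X}$ is memoryless. Abbreviate the observations of the legitimate receiver and of the eavesdropper by

$$B=(Y_1,S_1),\qquad E=(Y_2,S_2).$$

The states and the channel together form a memoryless channel $W(b,e|x)$. We also write $W$ for its marginals.

The message $M=(M_1,M_2)$ is uniform on $\mathcal M=\mathcal M_1\times\mathcal M_2$. The encoder chooses $X_i$ from $(M,Y_1^{i-1},Y_2^{i-1})$. The decoder computes $\widehat M$ from $B^n$, and the transmitter computes state estimates $\widehat S_j^n$ from $(X^n,Y_1^n,Y_2^n)$. The encoder may use private randomness, as the encoders constructed in [1] do. Our codes for Theorems 1 and 2 are deterministic, so those theorems hold under either convention.

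**Definition 1.** A tuple $(R_1,R_2,D_1,D_2)$ is *achievable* if for every $\delta>0$ some code of some length $n$ satisfies, for $j=1,2$,

$$
\begin{aligned}
&\log|\mathcal M_j|\ge n(R_j-\delta), &&\Pr[\widehat M\ne M]\le\delta,\\
&I(M_2;E^n)\le\delta, &&\frac1n\sum_{i=1}^n\mathbb E\,d_j(S_{j,i},\widehat S_{j,i})\le D_j+\delta,
\end{aligned}
$$

where $d_1,d_2$ are bounded distortion measures. The closure of the set of achievable tuples is denoted by $\mathcal R_{\rm PS,POF}$. ◊

Since $M$ is independent of the states, the leakage equals $I(M_2;Y_2^n|S_2^n)$, the form used in [1]. Likewise, in single-letter expressions $I(X;B)=I(X;Y_1|S_1)$ and $I(X;E)=I(X;Y_2|S_2)$, and the same holds for auxiliary variables.

Following [3], fix the per-letter estimators

$$\mathsf{Est}_j(x,y_1,y_2)\in\operatorname*{argmin}_{\hat s}\sum_s P_{S_j|XY_1Y_2}(s|x,y_1,y_2)\,d_j(s,\hat s),$$

which do not depend on $P_X$. Let $\Gamma_j=d_j(S_j,\mathsf{Est}_j(X,Y_1,Y_2))$ be the distortion that they incur.

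## III. Bounds for JCAS with Partial Secrecy

We begin with two bounds that hold for every channel. The propositions of this section are proved in Section VI.

**Proposition 1 (Inner Bound).** For every $P_X$, the region $\mathcal R_{\rm PS,POF}$ contains all tuples with

$$D_j\ge\mathbb E\,\Gamma_j\quad\text{for } j=1,2,\tag{1}$$

$$R_1+R_2\le I(X;B),\tag{2}$$

$$R_2\le\big[I(X;B)-I(X;E)+H(Y_1|X,E)\big]^+.\tag{3}$$

**Proposition 2 (Outer Bound).** Every tuple in $\mathcal R_{\rm PS,POF}$ satisfies, for some $P_X$, conditions (1), (2), and

$$R_2\le H(B|E)-H(S_1|X,Y_1,E)=I(X;B|E)+H(Y_1|X,E).\tag{4}$$

The equality in (4) is the chain rule $H(B|X,E)=H(Y_1|X,E)+H(S_1|X,Y_1,E)$.

**Definition 2.** The channel is *physically-degraded* if $W(b,e|x)=W(b|x)P_{E|B}(e|b)$ for some channel $P_{E|B}$. It is *reversely-physically-degraded* if this holds with $B$ and $E$ exchanged. ◊

The following is the characterization in [1, Theorem 1].

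**Theorem 1 (Physically-degraded Channels).** For a physically-degraded channel, $\mathcal R_{\rm PS,POF}$ is the union, over all $P_{VX}$ with $V-X-(B,E)$, of the tuples satisfying (1) and

$$R_1+R_2\le I(V;Y_1|S_1),\tag{5}$$

$$R_2\le H(Y_1,S_1|Y_2,S_2)-H(S_1|Y_1,Y_2,S_2,V).\tag{6}$$

It suffices to take $V=X$, so that $|\mathcal V|\le|\mathcal X|$.

*Proof.* The Markov chain gives $I(V;B)\le I(X;B)$ and $H(S_1|Y_1,E,V)\ge H(S_1|Y_1,E,X)$, and (1) does not involve $V$. Hence $V=X$ is optimal, and for this choice (5) and (6) become (2) and (4). Degradedness gives $I(X;B|E)=I(X;B)-I(X;E)$, so (3) and (4) coincide. Propositions 1 and 2 therefore describe the same region. ∎

**Remark 1.** The separate condition $R_1\le I(V;Y_1|S_1)$ in [1] is implied by (5). The statement in [1] also asserts that one can limit $|\mathcal V|$ to $\min\{|\mathcal X|,|\mathcal Y_1||\mathcal S_1|,|\mathcal Y_2||\mathcal S_2|\}+1$. That assertion is false, as Section V shows, and we replace it by $|\mathcal V|\le|\mathcal X|$. We claim no other cardinality bound from [1].

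Theorem 1 needs nothing beyond Propositions 1 and 2. Applying Proposition 1 to blocks of channel uses also recovers the general inner bound [1, Proposition 1], without its extra condition $R_1\le I(U;Y_1|S_1)$.

**Proposition 3 (Inner Bound with Auxiliary Variables).** For every $P_{UVX}$ with $U-V-X-(B,E)$, the region $\mathcal R_{\rm PS,POF}$ contains all tuples satisfying (1), (5), and

$$R_2\le\big[I(V;B|U)-I(V;E|U)\big]^++H(Y_1|V,E).\tag{7}$$

**Theorem 2 (Reversely-physically-degraded Channels).** For a reversely-physically-degraded channel, $\mathcal R_{\rm PS,POF}$ is the union over all $P_X$ of the tuples satisfying (1), (2), and $R_2\le H(Y_1|Y_2,S_2)$.

*Proof.* Here $I(X;B|E)=0$ and $H(Y_1|X,E)=H(Y_1|E)$. Thus Proposition 2 matches Proposition 3 with $U=V=X$. ∎

This is the region of [1, Theorem 2], whose auxiliary variable can again be set to $X$ by data processing.

## IV. Bounds for JCAS with a Single Secure Message

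Let $\mathcal R_{\rm POF}$ be the region of triples $(R,D_1,D_2)$ when the whole message must be secret. Then

$$(R,D_1,D_2)\in\mathcal R_{\rm POF}\iff(0,R,D_1,D_2)\in\mathcal R_{\rm PS,POF}.$$

Indeed, a single-message code is a code with $|\mathcal M_1|=1$. Conversely, the encoder can draw $M_1$ as private randomness. Setting $R_1=0$ in Section III therefore gives the bounds in [1, Propositions 3 and 4], the former with constant $U$, and the exact regions in [1, Theorems 3 and 4].

## V. A Noiseless JCAS Channel Example

Let the states be constant and the distortion measures zero, and set

$$\mathcal X=\{0,1,2,3\},\qquad Y_1=X,\qquad Y_2=X\bmod 2.$$

This channel is physically-degraded. For uniform bits $M_1,M_2$, sending $X=M_1+2M_2$ achieves $R_1=R_2=\log2$ with no error and no leakage. The cardinality bound quoted in Remark 1 would give $|\mathcal V|\le3$, and hence $R_1+R_2\le\log3$ by (5). So that bound cannot hold in general.

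## VI. Proofs for Propositions 1–3

### A. Inner Bound

*Proof of Proposition 1.* Write $Y=Y_1$ and use the estimators $\mathsf{Est}_j$. The proof applies to any finite memoryless channel $W$ with input $X$ and outputs $(B,E,\Gamma_1,\Gamma_2)$, provided that a function $Y$ of $B$ is fed back and the distortions are the time averages of the real outputs $\Gamma_j$. We use this generality in Section VI-C.

**Rates.** Put

$$\mu=I(X;E)-H(Y|X,E).$$

If $R_2>0$, fix $0<\epsilon<R_2/2$ and take $|\mathcal M_j|=\lceil\exp(n\rho_j)\rceil$ with

$$\rho_1=I(X;B)-R_2+\epsilon,\qquad\rho_2=R_2-2\epsilon.$$

By (2) and (3),

$$\rho_1>R_1\ge0\qquad\text{and}\qquad\rho_1>\mu.\tag{8}$$

If $R_2=0$, fix $\epsilon>0$ and take $|\mathcal M_2|=1$ and $|\mathcal M_1|=\lceil\exp(n(R_1-\epsilon))\rceil$. There is then no leakage, and the secrecy step below is skipped. In both cases

$$|\mathcal M|-1\le4\exp\big(n(I(X;B)-\epsilon)\big).\tag{9}$$

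**Code.** Call each pair $(m,y^{i-1})$, with $m\in\mathcal M$ and $1\le i\le n$, a *node*. Give the nodes independent labels $C(m,y^{i-1})\sim P_X$. The encoder sends

$$X_i=C(M,Y^{i-1}).$$

The $n$ distinct nodes $(M,Y^{i-1})$ are called *visited*. Let $T=(M,X^n,B^n,E^n,\Gamma_1^n,\Gamma_2^n)$ be the transcript. The joint law of $(C,T)$ is

$$\frac1{|\mathcal M|}\prod_{\text{nodes }\nu}P_X(c(\nu))\ \prod_{i=1}^n\mathbf 1\{c(m,y^{i-1})=x_i\}\,W(b_i,e_i,g_{1,i},g_{2,i}|x_i).$$

This product shows two facts:

- **(a)** Averaged over $C$, the letters $(X_i,B_i,E_i,\Gamma_{1,i},\Gamma_{2,i})$ are i.i.d. with law $P_XW$.
- **(b)** Given $T$, the labels of the unvisited nodes are still i.i.d. with law $P_X$.

**Reliability.** The receiver knows $Y^n$, so for every $m$ it can compute

$$L(m)=\prod_{i=1}^n\frac{W(B_i|C(m,Y^{i-1}))}{P_B(B_i)}.$$

It outputs the first $m$, if any, with $L(m)>\exp(n\gamma)$, where $\gamma=I(X;B)-\epsilon/2$. By (a), $\frac1n\log L(M)\to I(X;B)$ in probability. By (b), $\mathbb E[L(m)|T]=1$ for every $m\ne M$. Markov's inequality and (9) give

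$$\Pr[\widehat M\ne M]\le\Pr[L(M)\le\exp(n\gamma)]+(|\mathcal M|-1)\exp(-n\gamma)\to0.\tag{10}$$

**Secrecy.** Let $Q=P_E$. For a fixed labeling, the likelihood of $E^n$ given $M_2$ is a sum over the public message and the feedback sequence:

$$F:=\frac{P_{E^n|M_2C}(E^n|M_2,C)}{Q^n(E^n)}=\frac1{|\mathcal M_1|}\sum_{m_1,\,y^n}\ \prod_{i=1}^n\frac{W\big(y_i,E_i\,|\,C((m_1,M_2),y^{i-1})\big)}{Q(E_i)}.\tag{11}$$

Nonnegativity of divergence and Jensen's inequality give

$$I(M_2;E^n|C)=\mathbb E\log F-\mathbb E\,\mathbb D(P_{E^n|C}\|Q^n)\le\mathbb E\log\mathbb E[F|T].\tag{12}$$

To bound $\mathbb E[F|T]$, define

$$\Lambda_i=\frac{W(Y_i,E_i|X_i)}{Q(E_i)},\qquad\kappa=\max_{e:\,Q(e)>0}\frac1{Q(e)}.\tag{13}$$

Consider one product in (11), conditioned on $T$. Its factors at visited nodes are constants. By (b), its factors at unvisited nodes are independent, and the $i$th has mean $P_{Y|E}(y_i|E_i)$. These means sum to one over $y_i$. There are two kinds of terms.

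- If $m_1\ne M_1$, all nodes are unvisited. The sum over $y^n$ therefore has conditional mean one.
- If $m_1=M_1$, group the sequences $y^n$ by the length $k\in\{0,\dots,n-1\}$ of the longest common prefix of $y^{n-1}$ and $Y^{n-1}$. The first $k$ factors are $\Lambda_1,\dots,\Lambda_k$. Factor $k+1$ is at a visited node, and its sum over $y_{k+1}$ is at most $W(E_{k+1}|X_{k+1})/Q(E_{k+1})\le\kappa$. All later factors are at unvisited nodes. The group thus has conditional mean at most $\kappa\Lambda_1\cdots\Lambda_k$.

Adding the terms, with the empty product equal to one, we obtain

$$\boxed{\ \mathbb E[F|T]\le1+\kappa\exp(-n\rho_1)\sum_{k=0}^{n-1}\Lambda_1\cdots\Lambda_k.\ }\tag{14}$$

By (a), the $\Lambda_i$ are i.i.d. and take finitely many positive values. Moreover,

$$\mathbb E\log\Lambda_1=H(E)-H(Y,E|X)=\mu.$$

Hence $\frac1s\log\mathbb E\Lambda_1^s\to\mu$ as $s\downarrow0$. By (8), we can fix $s\in(0,1]$ such that

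$$\theta:=\exp(-s\rho_1)\max\{1,\mathbb E\Lambda_1^s\}<1.$$

For nonnegative numbers $a_k$, subadditivity of $a\mapsto a^s$ gives

$$\log\Big(1+\sum_ka_k\Big)\le\frac1s\log\Big(1+\sum_ka_k^s\Big)\le\frac1s\sum_ka_k^s.$$

Combining this with (12) and (14) yields

$$I(M_2;E^n|C)\le\frac{\kappa^s}{s}\exp(-ns\rho_1)\sum_{k=0}^{n-1}(\mathbb E\Lambda_1^s)^k\le\frac{\kappa^s}{s}\,n\theta^n\to0.\tag{15}$$

**Distortions and choice of the code.** By (a),

$$\mathbb E\,\Big|\frac1n\sum_{i=1}^n\Gamma_{j,i}-\mathbb E\,\Gamma_j\Big|\to0\qquad\text{for }j=1,2.\tag{16}$$

For a fixed labeling, add the error probability, the leakage, and the two expected deviations in (16). These four terms are nonnegative. By (10), (15), and (16), the average of their sum over $C$ tends to zero. For each $n$, choose a labeling whose sum is at most the average. Since $\epsilon$ is arbitrarily small, the tuple is achievable. ∎

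### B. Outer Bound

*Proof of Proposition 2.* Take a code satisfying Definition 1 with $\delta\le1/2$, and let $P_X=\frac1n\sum_iP_{X_i}$. Single-letter quantities below refer to $P_XW$.

The encoder does not observe the states. Hence the law of $(M,X^n,B^n,E^n)$ equals $\prod_iW(b_i,e_i|x_i)$ times a function of $(m,x^n,y_1^n,y_2^n)$. This gives the following fact:

- **(c)** Given $(M,X^n,Y_1^n,Y_2^n)$, the state pairs are independent, and the $i$th has law $P_{S_1S_2|XY_1Y_2}(\cdot\,|X_i,Y_{1,i},Y_{2,i})$.

**Distortion bounds.** By (c), no estimator does better at time $i$ than $\mathsf{Est}_j(X_i,Y_{1,i},Y_{2,i})$. Since $\mathbb E\,\Gamma_j$ is linear in $P_X$, we get $D_j+\delta\ge\mathbb E\,\Gamma_j$.

**Bound on $R_1+R_2$.** Let $H_b$ be the binary entropy function. Fano's inequality, memorylessness, and concavity of $I(X;B)$ in $P_X$ give

$$(1-\delta)\log|\mathcal M|-H_b(\delta)\le I(M;B^n)\le\sum_{i=1}^n\big(H(B_i)-H(B_i|X_i)\big)\le nI(X;B).$$

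**Bound on $R_2$.** Fano's inequality and the secrecy constraint give

$$
\begin{aligned}
(1-\delta)\log|\mathcal M_2|-H_b(\delta)-\delta
&\le I(M_2;B^n|E^n)\\
&\le H(B^n|E^n)-H(S_1^n|M,X^n,Y_1^n,E^n)\\
&\le\sum_{i=1}^n\big(H(B_i|E_i)-H(S_{1,i}|X_i,Y_{1,i},E_i)\big)\\
&\le n\big(H(B|E)-H(S_1|X,Y_1,E)\big).
\end{aligned}
$$

The second line holds because $S_1^n$ is part of $B^n$ and conditioning reduces entropy. The third uses (c). The last holds because $H(B|E)$ is concave and $H(S_1|X,Y_1,E)$ is linear in $P_X$.

Divide both rate bounds by $n$, and let $\delta\to0$ along a sequence on which $P_X$ converges. Continuity gives (1), (2), and (4). By the same compactness argument, the union over $P_X$ is closed, so it contains $\mathcal R_{\rm PS,POF}$. ∎

### C. Inner Bound with Auxiliary Variables

*Proof of Proposition 3.* If the difference inside the brackets in (7) is negative, replacing $U$ by $V$ makes it zero and leaves the claimed region unchanged. We may therefore drop $[\cdot]^+$. We also discard letters of probability zero.

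We use the channel coding theorem for constant-composition codes [15, Ch. 10] in the following form. For the channel $P_{B|U}$, there are codes $\{u^\ell(k):1\le k\le N_\ell\}$ such that, as $\ell\to\infty$:

- $\frac1\ell\log N_\ell\to I(U;B)$;
- the error probability tends to zero;
- all codewords have a common type, which tends to $P_U$.

Let $K$ be a uniform index, and draw $V^\ell$ from $u^\ell(K)$ letter by letter through $P_{V|U}$. This defines an input law for a new channel. Its input is $V^\ell$, which the transmitter passes through $P_{X|V}$ and sends in $\ell$ channel uses. Its outputs are $B^\ell$, $E^\ell$, and $\frac1\ell\sum_i\Gamma_{j,i}$ for $j=1,2$. Its feedback is $Y_1^\ell$.

We have the Markov chain $K-V^\ell-(B^\ell,E^\ell)$, and the letters are independent given $K$. Fano's inequality gives $I(K;B^\ell)=\ell I(U;B)+o(\ell)$. Together with the convergence of the type, this yields

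$$
\begin{aligned}
I(V^\ell;B^\ell)&=I(K;B^\ell)+I(V^\ell;B^\ell|K)=\ell I(U;B)+\ell I(V;B|U)+o(\ell),\\
I(V^\ell;E^\ell)&\le\log N_\ell+I(V^\ell;E^\ell|K)=\ell I(U;B)+\ell I(V;E|U)+o(\ell),\\
H(Y_1^\ell|V^\ell,E^\ell)&=\sum_{i=1}^\ell H(Y_{1,i}|V_i,E_i)=\ell H(Y_1|V,E)+o(\ell).
\end{aligned}
$$

The expected distortions tend to $\mathbb E\,\Gamma_j$.

For fixed $\ell$, apply Section VI-A to the new channel and divide the rates by $\ell$. As $\ell\to\infty$, the bound (2) tends to $I(U;B)+I(V;B|U)=I(V;B)$. The limit inferior of the bound (3) is at least

$$I(V;B|U)-I(V;E|U)+H(Y_1|V,E).$$

Since $\mathcal R_{\rm PS,POF}$ is closed, the proposition follows. Private randomness is used only to simulate $P_{X|V}$, so none is needed when $V=X$. ∎
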